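\documentclass[a4paper,notitlepage]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,amsthm,geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\W}{W}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Witt Groups of Curves over Arbitrary Fields}
\author{Claude}
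\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which unramified cohomology classes on an affine hyperelliptic curve $y^2=f(x)$, with $f$ monic, are invariants of symmetric bundles. The ground field is an arbitrary field of characteristic not two. The answer, and the page on which each obstruction appears in Pardon's spectral sequence, are read off from the Witt rings of the ground field and of the algebra of roots of $f$.

We then show that every differential of this spectral sequence starting in degree at least two is non-zero on some curve. The curves have rational points and theta characteristics, and they contain affine open subsets whose coordinate rings are principal ideal domains. In particular, Merkurjev's theorem on Clifford invariants fails for principal ideal domains, and the failure can be postponed to any prescribed power of the fundamental ideal.
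\end{abstract}

\tableofcontents

\setlength{\parindent}{0pt}
\addtolength{\parskip}{3pt}

\section*{Introduction}

Over a field of characteristic not two, the graded Witt ring is isomorphic to Galois cohomology with $\Z/2$-coefficients \cite{Mer,Voe,OVV}. For the Witt ring of a smooth variety, as defined by Knebusch \cite{Kne}, this isomorphism is replaced by Pardon's spectral sequence \cite{Par,Tot}. Explicit computations succeed when that sequence has few differentials. Zibrowius obtains all shifted Witt groups of a variety whose function field has $2$-cohomological dimension at most two, where only $d_2$ can be non-zero, and he suggests that the method should extend to more general ground fields \cite{Zib}. Lerbet treats real curves and surfaces in a similar way \cite{Ler}.

For curves, the known answers are very simple. Parimala and Sridharan proved that the graded Witt ring of a smooth affine curve over a local or global field is its unramified cohomology ring. The same holds for a projective curve with a rational point whose canonical bundle is a square \cite{PSr92}. Without the last condition, a $2$-torsion Brauer class need not be a Clifford invariant \cite{PSc,PSr94}. Auel showed that, over local fields, this defect disappears once forms are allowed to take values in line bundles \cite{Aue15}. The general question of which unramified classes come from symmetric bundles is surveyed in \cite{Aue12}. The results just quoted might lead one to expect that on a curve the only obstruction comes from the Picard group and is visible on the first page.

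We show that this expectation fails on every page. Our first result translates the question for hyperelliptic curves into one about fields. A \emph{lift} of a class in $H^n(F,\Z/2)$ is an element of $I^n(F)$ with that invariant, and we put $I^\infty=0$.

\begin{theorem}\label{intro:dictionary}
Let $f\in k[x]$ be monic, separable and non-constant. Let $U$ be the affine curve $y^2=f(x)$, and let $A=k[x]/(f)$. For $n\geq1$, corestriction from $k(U)$ to $k(x)$ defines a surjection
\[
\cor\colon H^n_{\nr}(U,\Z/2)\twoheadrightarrow \ker\big(H^n(k,\Z/2)\to H^n(A,\Z/2)\big).
\]
For $n<m\leq\infty$, a class $u$ has a lift whose residues on $U$ all lie in $I^{m-1}$ if and only if $\cor(u)$ has a lift $q\in I^n(k)$ with $q_A\in I^m(A)$.
\end{theorem}

This is Theorem~\ref{thm:dictionary} below. The case $m=\infty$ says which classes come from symmetric bundles. The finite values of $m$ say exactly which differential obstructs the others.

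Our second result shows that all conceivable obstructions occur. Classes of degree at most one always come from symmetric bundles, so only degrees $n\geq 2$ are of interest.

\begin{theorem}\label{intro:main}
Let $k_0$ be a field of characteristic not two, and let $n\geq2$ and $r\geq 2$. There are a finitely generated extension $k$ of $k_0$, a smooth projective curve $C$ over $k$, an affine open subset $U=\Spec R$ of $C$ and a class $u\in H^n_{\nr}(C,\Z/2)$ with the following properties.
\begin{itemize}
\item $C$ has a rational point, and its canonical bundle is a square.
\item $R$ is a principal ideal domain.
\item In the Pardon spectral sequences of both $C$ and $U$, the class $u$ survives to the page $E_r$, and $d_r(u)\neq0$.
\end{itemize}
\end{theorem}

This is Theorem~\ref{thm:main}. For $n=2$, it gives a principal ideal domain with a $2$-torsion Brauer class that is not a Clifford invariant. It also gives a projective curve on which no choice of line bundle repairs the defect (Corollary~\ref{cor:PID}). The curve depends on $r$, and we do not know whether a single curve can carry infinitely many non-zero differentials. Nor do we obtain a formula for the Witt groups of an arbitrary curve.

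Theorem~\ref{intro:dictionary} is proved by comparing the curve with the affine line through the Scharlau transfer, an approach to hyperelliptic curves that goes back to Parimala and Sujatha \cite{PSu}. For Theorem~\ref{intro:main}, we need a finite extension $E/K$ and a form in $I^2(K)$ that falls into $I^m(E)$, but that cannot be pushed into $I^{m+1}(E)$ by adding an element of $I^3(K)$. Witt kernels of multiquadratic extensions have been known to behave badly since \cite{ELTW}, and the case $m=3$ is close in spirit to the non-descent of the Arason invariant found in \cite{BPQ}. To reach all $m$, we take a generic diagonal form of dimension $2^m$. We impose at once all ways of making it hyperbolic by pairing its entries, together with one way of making it a Pfister form. The resulting equations are solved using the presentation of the cohomology ring of the Springer variety of type $(N/2,N/2)$ \cite{DCP,Kho}. We include a short proof of the statement that we need.

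Section~\ref{sec:background} collects the facts about residues, transfers and Pardon's spectral sequence that we use. Section~\ref{sec:curves} proves Theorem~\ref{intro:dictionary} and deduces Theorem~\ref{intro:main} from a statement about fields. That statement is proved in Section~\ref{sec:fields}.

\subsubsection*{Notation and conventions}
All fields have characteristic not two. We write $H^n(F)$ for $H^n(F,\Z/2)$ and $I^n(F)$ for the $n$-th power of the fundamental ideal of $\W(F)$, with $I^n=\W$ for $n\leq0$. We use the conventions $I^\infty=0$ and $\infty\pm1=\infty$. For an \'etale algebra, all these groups are the products of those of its factors. Pfister forms are normalised by $\pf{a}=\langle1,-a\rangle$. Curves are smooth and connected.

\section{Background on Witt groups}\label{sec:background}

\subsection{Residues}

For every field $F$, the invariants $e_n$ induce isomorphisms $I^n(F)/I^{n+1}(F)\cong H^n(F)$ \cite{Voe,OVV}. The invariant $e_2$ is the Clifford invariant.

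Suppose that $F$ carries a discrete valuation with uniformiser $\pi$, residue field $\kappa$ and completion $\hat F$. By Springer's theorem, $\W(\hat F)=\W(\kappa)\oplus\langle\pi\rangle\W(\kappa)$. The second component is the \emph{residue} $\partial\colon\W(F)\to\W(\kappa)$. The sum of the two components is a ring homomorphism $s\colon\W(F)\to\W(\kappa)$, the \emph{specialisation}. We have
\[
\partial(I^n)\subset I^{n-1},\qquad s(I^n)\subset I^n,
\]
and $\partial$ induces the usual residue in Galois cohomology \cite[\S5]{Mil}. Changing $\pi$ multiplies $\partial$ by a form of rank one, so the condition $\partial\varphi\in I^j$ does not depend on $\pi$. Under an extension of valued fields, the residue of $\varphi$ becomes zero if the ramification index is even. If the index is odd, it becomes a rank one multiple of the restriction of $\partial\varphi$.

For every $j\geq0$, Milnor's sequence
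\begin{equation}\label{eq:Milnor}
0\to I^j(k)\to I^j(k(x))\xrightarrow{\;\partial\;}\bigoplus_{p\in\A^1}I^{j-1}(k(p))\to0
\end{equation}
is exact, where $p$ runs over the closed points \cite[\S5]{Mil}.

\subsection{Quadratic extensions}

Let $F'=F[y]/(y^2-a)$ with $a\in F^*$. We write $\tr\colon\W(F')\to\W(F)$ for the Scharlau transfer along the linear form given by $1\mapsto0$ and $y\mapsto1$. It preserves the powers of the fundamental ideal and induces corestriction in cohomology. For every $j\geq 0$, the sequence
\begin{equation}\label{eq:quadratic}
I^j(F)\to I^j(F')\xrightarrow{\;\tr\;}I^j(F)\xrightarrow{\;\pf{a}\;}I^{j+1}(F)\to I^{j+1}(F')
\end{equation}
is exact \cite{AE}, \cite[Theorem~40.3]{EKM}. This remains true if $a=c^2$, for then $F'=F\times F$ and $\tr(b_1,b_2)=\langle2c\rangle(b_1-b_2)$.

\subsection{Pardon's spectral sequence}

For a curve $X$ over $k$, the groups $\W^0(X)$ and $\W^1(X)$ are the kernel and cokernel of the Gersten complex
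\[
\W(k(X))\xrightarrow{\;\partial\;}\bigoplus_{p\in X}\W(k(p))
\]
\cite{BW}. Pardon's spectral sequence comes from the filtration of this complex by the subcomplexes $I^t\to\bigoplus I^{t-1}$. We index it as in \cite{Zib}. Thus $E_2^{0,n}$ is the unramified cohomology group $H^n_{\nr}(X)\subset H^n(k(X))$, and the differentials are maps
\[
d_r\colon E_r^{0,n}\to E_r^{1,n+r-1}\qquad(r\geq2).
\]
The definition of the spectral sequence of a filtered complex gives the following description of its pages:
\begin{equation}\label{eq:survive}
u\in E_r^{0,n}\quad\Longleftrightarrow\quad u\text{ has a lift with all residues in }I^{n+r-2}.
\end{equation}
A class comes from a symmetric bundle if and only if it has a lift with no residues. We put $I_n(X)=\W^0(X)\cap I^n(k(X))$, so that these classes form the subgroup $e_n(I_n(X))$.

\subsection{Depth}

Let $A$ be an \'etale $F$-algebra and let $\alpha\in H^n(F)$. We define the \emph{depth} of $\alpha$ in $A$ as
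\[
\delta(\alpha,A)=\sup\{m\mid\alpha\text{ has a lift }q\in I^n(F)\text{ with }q_A\in I^m(A)\}.
\]
It exceeds $n$ if and only if $\alpha_A=0$. It cannot decrease when the base field is extended. It cannot decrease under specialisation either.

\begin{lemma}\label{lem:specialise}
Let $B'\to B$ be a finite \'etale cover of a smooth connected $F$-variety. Let $A_\eta$ be its generic fibre, and let $A_b$ be its fibre over a point $b\in B(F)$. Then $\delta(\alpha_{F(B)},A_\eta)\leq\delta(\alpha,A_b)$ for every $\alpha\in H^n(F)$.
\end{lemma}

\begin{proof}
Regular parameters at $b$ embed $F(B)$ into $\Omega=F((t_1))\cdots((t_d))$. By Hensel's lemma, $A_\eta\otimes\Omega\cong A_b\otimes_F\Omega$. Iterated specialisation gives compatible ring homomorphisms
\[
s\colon\W(\Omega)\to\W(F),\qquad s\colon\W(A_b\otimes_F\Omega)\to\W(A_b).
\]
They preserve the filtrations, and the first is the identity on $\W(F)$. So if $q$ lifts $\alpha_{F(B)}$ and $q_{A_\eta}\in I^m$, then $s(q)$ lifts $\alpha$ and $s(q)_{A_b}\in I^m$.
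\end{proof}

\section{Curves}\label{sec:curves}

\subsection{Hyperelliptic curves}

Let $f\in k[x]$ be monic, separable and non-constant. Put $A=k[x]/(f)$, and let $U$ be the affine curve $y^2=f(x)$. Every hyperelliptic curve with a rational point takes this form after removing that point and its conjugate. We write
\[
\Phi=k(x),\qquad\Phi'=k(U)=\Phi[y]/(y^2-f).
\]
In this subsection, residues are taken at the closed points of $\A^1$ and of $U$ only.

\begin{theorem}\label{thm:dictionary}
For $n\geq1$, corestriction maps $H^n_{\nr}(U)$ onto the kernel of $H^n(k)\to H^n(A)$. For $u\in H^n_{\nr}(U)$ and $n<m\leq\infty$, the following are equivalent:
\begin{enumerate}
\item[(a)] $u$ has a lift with all residues in $I^{m-1}$;
\item[(b)] $\cor(u)$ has a lift $q\in I^n(k)$ with $q_A\in I^m(A)$.
\end{enumerate}
In particular, corestriction induces an isomorphism
\[
\frac{H^n_{\nr}(U)}{e_n(I_n(U))}\;\cong\;\frac{\ker\big(H^n(k)\to H^n(A)\big)}{e_n\big(\ker(I^n(k)\to I^n(A))\big)}.
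\]
\end{theorem}

\begin{example}
If $f$ has an irreducible factor of odd degree, then $H^n(k)\to H^n(A)$ is injective. So all unramified classes on $U$ come from symmetric bundles, whatever the ground field.
\end{example}

We first describe how the transfer acts on residues.

\begin{lemma}\label{lem:residues}
Let $\varphi\in\W(\Phi')$, and let $p$ be a closed point of $\A^1$ with residue field $\kappa$.
\begin{enumerate}
\item[(i)] Suppose $f(p)\neq0$, and let $\kappa'=\kappa[y]/(y^2-f(p))$. Let $\partial_p\varphi\in\W(\kappa')$ be the family of residues of $\varphi$ above $p$, taken with respect to a uniformiser at $p$. Then $\partial_p(\tr\varphi)=\tr(\partial_p\varphi)$.
\item[(ii)] Suppose $f(p)=0$, and let $p'$ be the point of $U$ above $p$. With respect to the uniformisers $f$ and $y$, we have $\partial_p(\tr\varphi)=\partial_{p'}\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
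We may pass to completions. In case (i), let $c=a+by$ be a unit above $p$. The form $\tr\langle c\rangle$ has Gram matrix $\left(\begin{smallmatrix}b&a\\a&fb\end{smallmatrix}\right)$. This matrix is invertible over the valuation ring, and it reduces to the Gram matrix of $\tr\langle\bar c\rangle$. The claim follows because $\tr$ is $\W(\Phi)$-linear.

In case (ii), the Witt group of the completion at $p'$ is generated by the forms $\langle c\rangle$ and $\langle cy\rangle$, where $c$ is a unit of the completion at $p$. We have $\tr\langle c\rangle=0$ and $\tr\langle cy\rangle=\langle c,cf\rangle$.
\end{proof}

\begin{lemma}\label{lem:correct}
Let $0\leq j\leq\ell\leq\infty$ with $j$ finite. Suppose that $\varphi\in\W(\Phi')$ has all residues in $I^j$, and that $\tr\varphi$ has all residues in $I^\ell$. Then there is a $\chi\in I^{j+1}(\Phi)$ such that $\varphi-\chi_{\Phi'}$ has all residues in $I^\ell$.
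\end{lemma}

\begin{proof}
Let $p$ be a point with $f(p)\neq0$, and put $b=\partial_p\varphi\in I^j(\kappa')$. By Lemma~\ref{lem:residues}, $\tr b$ lies in $I^\ell(\kappa)$. Being a transfer, it is killed by $\pf{f(p)}$. So \eqref{eq:quadratic} gives a $b'\in I^\ell(\kappa')$ with $\tr b'=\tr b$. By \eqref{eq:quadratic} again, $b-b'$ is the restriction of some $c_p\in I^j(\kappa)$. We take $c_p=0$ whenever $b=0$.

By \eqref{eq:Milnor}, there is a $\chi\in I^{j+1}(\Phi)$ with residue $c_p$ at each such $p$. Then $\varphi-\chi_{\Phi'}$ has residue $b'$ above $p$. Above a zero of $f$, the residue of $\chi_{\Phi'}$ vanishes, and that of $\varphi$ lies in $I^\ell$ by Lemma~\ref{lem:residues}\,(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dictionary}]
\emph{From the curve to the field.} Let $\varphi$ be a lift of $u$ with all residues in $I^{m-1}$. By Lemma~\ref{lem:residues}, the residues of $\tr\varphi$ also lie in $I^{m-1}$. So \eqref{eq:Milnor} allows us to write
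\[
\tr\varphi=q+\rho\qquad\text{with }q\in\W(k)\text{ and }\rho\in I^m(\Phi).
\]
Since $m>n$, we have $q\in I^n(k)$ and $e_n(q)=\cor(u)$. The form $\pf{f}$ kills transfers, so
\[
\pf{f}q=-\pf{f}\rho\in I^{m+1}(\Phi).
\]
Taking residues at the zeros of $f$, we find $q_A\in I^m(A)$. Thus (a) implies (b). Every unramified class satisfies (a) with $m=n+1$, so $\cor$ takes values in the kernel of $H^n(k)\to H^n(A)$.

\emph{From the field to the curve.} Let $q\in I^n(k)$ satisfy $q_A\in I^m(A)$, where $m>n$. The residues of $\pf{f}q$ lie in $I^m$. By \eqref{eq:Milnor}, $\pf{f}q$ is congruent modulo $I^{m+1}(\Phi)$ to a constant $c\in\W(k)$. As $f$ is monic, specialisation at infinity with uniformiser $1/x$ sends $\pf{f}$ to zero. Hence $c\in I^{m+1}(k)$, and therefore $\pf{f}q\in I^{m+1}(\Phi)$.

This element vanishes over $\Phi'$. By \eqref{eq:quadratic}, it equals $\pf{f}\rho$ for some $\rho\in I^m(\Phi)$; for $m=\infty$ we take $\rho=0$. A second application of \eqref{eq:quadratic} gives a $\varphi_0\in I^n(\Phi')$ with
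\[
\tr\varphi_0=q-\rho.
\]
The residues of $q-\rho$ lie in $I^{m-1}$. We apply Lemma~\ref{lem:correct} to $\varphi_0$ with $j=n-1$ and $\ell=m-1$. This gives an element of $I^n(\Phi')$ with the same transfer and with residues in $I^{m-1}\subset I^n$. Its invariant is an unramified class with corestriction $e_n(q)$. The case $m=n+1$ shows that $\cor$ is surjective.

Finally, let $u$ be any unramified class with $\cor(u)=e_n(q)$, and let $\varphi_1$ be a lift of $u$. Then $\tr(\varphi_1-\varphi_0)$ lies in $I^{n+1}(\Phi)$ and is killed by $\pf{f}$. By \eqref{eq:quadratic}, it is the transfer of an element of $I^{n+1}(\Phi')$. Subtracting that element from $\varphi_1$, we may assume that $\tr\varphi_1=q-\rho$. The residues of $\varphi_1$ lie in $I^n$ because $u$ is unramified. Lemma~\ref{lem:correct} with $j=n$ and $\ell=m-1$ now changes $\varphi_1$ by an element of $I^{n+1}(\Phi')$ so that all its residues lie in $I^{m-1}$. Thus (b) implies (a). The displayed isomorphism is the case $m=\infty$.
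\end{proof}

The classes just constructed may ramify at infinity. The substitution $x\mapsto x^2$ removes this ramification.

\begin{corollary}\label{cor:projective}
Let $g\in k[x]$ be monic and separable, of positive even degree, with $g(0)\neq0$. Put $f(x)=g(x^2)$, and let $C$ be the smooth projective model of the curve $U$ given by $y^2=f(x)$. Then $C$ has a rational point, and its canonical bundle is a square.

Suppose that $\alpha\in H^n(k)$ has the same finite depth $m>n$ in $k[x]/(g)$ and in $k[x]/(f)$. Then there is a class $u\in H^n_{\nr}(C)$ that survives to the page $r=m-n+1$ and satisfies $d_r(u)\neq0$, both on $C$ and on $U$.
\end{corollary}

\begin{proof}
Let $D=\deg g$. The polynomial $f$ is monic and separable of degree $2D$. So $C$ has two rational points $\infty_\pm$ at infinity, and $(D-2)(\infty_++\infty_-)$ is a canonical divisor. As $D$ is even, this divisor is divisible by two.

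Theorem~\ref{thm:dictionary}, applied to the affine curve $y^2=g(x)$, gives an element $\varphi$ of $I^n$ with residues in $I^{m-1}$ and with $\cor e_n(\varphi)=\alpha$. Let $\varphi'$ be its pullback to $C$ along $(x,y)\mapsto(x^2,y)$. This map has ramification index two at $\infty_\pm$, so $\varphi'$ has no residues there. Its other residues lie in $I^{m-1}$. Hence $u=e_n(\varphi')$ is unramified on $C$, and it survives to the page $r$ by \eqref{eq:survive}.

Transfer commutes with base change, so $\cor(u)=\alpha$. The depth of $\alpha$ in $k[x]/(f)$ is only $m$. By Theorem~\ref{thm:dictionary}, no lift of $u$ has all its residues on $U$ in $I^m$. So $u$ does not survive to the page $r+1$ on either curve.
\end{proof}

\subsection{Principal ideal domains}

Let $E/K$ be a finite separable field extension with basis $\varepsilon_1,\dots,\varepsilon_D$. We put
\begin{equation}\label{eq:generic}
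k=K(t_1,\dots,t_D),\qquad\theta=\sum_it_i\varepsilon_i\in E\otimes_Kk,\qquad g(x)=N_{E/K}(x-\theta).
\end{equation}
The conjugates of $\theta$ are distinct non-zero linear forms in the $t_i$. So $g$ is separable, $g(0)\neq0$, and $k[x]/(g)=E\otimes_Kk$.

\begin{proposition}\label{prop:PID}
If $E/K$ has no quadratic subextension, then $R=k[x,y]/(y^2-g(x^2))$ is a principal ideal domain.
\end{proposition}

\begin{proof}
The ring $R$ is a Dedekind domain, so it suffices to show that it is factorial. It is a localisation of
\[
K[t_1,\dots,t_D,x,y]/(y^2-N_{E/K}(x^2-\theta)).
\]
We replace the $t_i$ by the coordinates $z_i$ of $z=x^2-\theta$. This identifies the displayed ring with the polynomial ring $Z[x]$, where
\[
Z=K[z_1,\dots,z_D,y]/(y^2-N_{E/K}(z)).
\]
It remains to show that the normal domain $Z$ has trivial class group.

Let $\tilde K$ be a Galois closure of $E/K$, with group $G$. Then
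\[
\tilde Z=Z\otimes_K\tilde K=\tilde K[w_1,\dots,w_D,y]/(y^2-w_1\cdots w_D),
\]
and $G$ permutes the $w_i$ as it permutes the embeddings of $E$. The ring $\tilde Z[1/y]$ is the ring of Laurent polynomials in $w_1,\dots,w_{D-1},y$. So $\Cl(\tilde Z)$ is generated by the primes $P_i=(w_i,y)$, subject to the relations $2P_i=0$ and $\sum P_i=0$. Its elements therefore correspond to unordered pairs of complementary subsets of $\{1,\dots,D\}$.

The group $G$ acts transitively on this set. A non-zero invariant class would thus be a system of two blocks, and would give a quadratic subextension of $E/K$. Hence $\Cl(\tilde Z)^G=0$. The ring $\tilde Z$ is positively graded, so its units are constant. By Hilbert's Theorem~90, the map $\Cl(Z)\to\Cl(\tilde Z)^G$ is injective.
\end{proof}

\subsection{Long differentials}

\begin{theorem}\label{thm:main}
Let $k_0$ be a field, and let $n\geq2$ and $r\geq2$. There are a finitely generated extension $k/k_0$, a smooth projective hyperelliptic curve $C$ over $k$, an open subset $U=\Spec R$ of $C$ and a class $u\in H^n_{\nr}(C)$ such that:
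\begin{enumerate}
\item[(i)] $C$ has a rational point, and its canonical bundle is a square;
\item[(ii)] $R$ is a principal ideal domain;
\item[(iii)] on both $C$ and $U$, the class $u$ survives to $E_r$ and $d_r(u)\neq0$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof, assuming Theorem~\ref{thm:fields}]
Put $m=n+r-1$. Theorem~\ref{thm:fields} below provides a finitely generated extension $K/k_0$, a separable extension $E/K$ of even degree with no quadratic subextension, and a class $\alpha\in H^n(K)$ with $\delta(\alpha,E)=m$. Define $k$, $\theta$ and $g$ by \eqref{eq:generic}, and put $f(x)=g(x^2)$.

We have a tower
\[
E\;\subset\;k[x]/(g)=E\otimes_Kk\;\subset\;k[x]/(f)=(E\otimes_Kk)(\sqrt\theta).
\]
So $\alpha_k$ has depth at least $m$ in $k[x]/(g)$, and at least as large a depth in $k[x]/(f)$. On the other hand, $k[x]/(f)$ is the generic fibre of a finite \'etale cover of the open subset $\{N_{E/K}(\theta)\neq0\}$ of $\A^D_K$. The fibre of this cover over the point $\theta=1$ is $E\times E$. By Lemma~\ref{lem:specialise}, the depth of $\alpha_k$ in $k[x]/(f)$ is at most $m$.

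Both depths therefore equal $m$. Corollary~\ref{cor:projective} gives (i) and (iii), and Proposition~\ref{prop:PID} gives (ii).
\end{proof}

\begin{corollary}\label{cor:PID}
For every field $k_0$ there is a principal ideal domain $R\supset k_0$ whose Clifford invariant $I_2(\Spec R)\to\Br(R)[2]$ is not surjective.

There is also a smooth projective curve $C$, with a rational point and a theta characteristic, carrying a class in $\Br(C)[2]$ that is not the Clifford invariant of any line bundle-valued form of even rank and trivial discriminant.

In both cases, given $r$, the class may be chosen to be the Clifford invariant of a form over the function field with all residues in $I^r$.
\end{corollary}

\begin{proof}
Take $n=2$ in Theorem~\ref{thm:main}, and recall that $H^2_{\nr}=\Br[2]$ on a curve. The last assertion is \eqref{eq:survive}. Every line bundle on $C$ is trivial on $U$. So a line bundle-valued form with Clifford invariant $u$ would give a lift of $u$ with no residues on $U$. This contradicts $d_r(u)\neq0$.
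\end{proof}

\section{Fields}\label{sec:fields}

It remains to produce classes of every finite depth.

\begin{theorem}\label{thm:fields}
Let $k_0$ be a field, and let $m>n\geq2$. There are a finitely generated extension $K/k_0$, a separable field extension $E/K$ of even degree with no quadratic subextension, and a class $\alpha\in H^n(K)$ with $\delta(\alpha,E)=m$.
\end{theorem}

We first construct an example in degree two in which $E$ is a product of many multiquadratic extensions. We then deform this product to a field.

\subsection{Matchings}

Let $N$ be even, and consider the graded algebra
\[
\Lambda=\F_2[X_1,\dots,X_N]/(X_1^2,\dots,X_N^2).
\]
Let $J$ be the ideal generated by the elementary symmetric functions $\sigma_1,\dots,\sigma_N$. For a perfect matching $M$ of $\{1,\dots,N\}$, let $\Lambda_M$ be the quotient of $\Lambda$ by the relations $X_i=X_j$ for $\{i,j\}\in M$.

The following lemma is a mod two form of a statement about the cohomology of the Springer variety of type $(N/2,N/2)$ and of its components \cite{DCP,Kho}.

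\begin{lemma}\label{lem:matchings}
The kernel of $\Lambda\to\prod_M\Lambda_M$ is $J$.
\end{lemma}

\begin{proof}
Let $z$ be a variable. As $(1+zX_i)^2=1$, the product $\prod_i(1+zX_i)=1+\sum_i\sigma_iz^i$ maps to $1$ in each $\Lambda_M[z]$. So $J$ lies in the kernel. The same identity shows that, for every subset $T$,
\begin{equation}\label{eq:complement}
\prod_{i\notin T}(1+zX_i)\equiv\prod_{i\in T}(1+zX_i)\pmod J.
\end{equation}

For a subset $S$, write $X_S=\prod_{i\in S}X_i$, and call $\sum_{i\in S}i$ the \emph{weight} of $S$. Call $S$ \emph{admissible} if it contains at most half of each initial segment $\{1,\dots,j\}$. It suffices to show that the admissible monomials span $\Lambda/J$, and that their images in $\prod_M\Lambda_M$ are linearly independent.

\emph{Spanning.} Suppose that $S$ is not admissible. The shortest offending segment has odd length $j=2a-1$ and contains exactly $a$ elements of $S$. Let $T$ be the set of its other $a-1$ elements. By \eqref{eq:complement}, the $a$-th elementary symmetric function of the variables outside $T$ lies in $J$. We multiply this function by the product of the $X_i$ with $i\in S$ and $i>j$. The result is the sum of $X_S$ and monomials of the same degree and larger weight. Descending induction on the weight proves the claim.

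\emph{Independence.} Consider a non-zero homogeneous combination of admissible monomials. Among those that occur, let $X_S$ have least weight, and write $S=\{j_1<\dots<j_a\}$. Since $S$ is admissible, there are distinct $i_1,\dots,i_a\notin S$ with $i_b<j_b$ for all $b$. Extend the pairs $\{i_b,j_b\}$ to a perfect matching $M$. A monomial $X_T$ has the same image in $\Lambda_M$ as $X_S$ only if $T$ contains exactly one element of each of these $a$ pairs. Every such $T\neq S$ has smaller weight than $S$, and so does not occur. Hence the combination is non-zero in $\Lambda_M$.
\end{proof}

\subsection{Multiquadratic extensions}

Fix $m\geq3$ and put $N=2^m$. From now on we index the $N$ variables by the vectors $v\in\F_2^m$, and we write $\epsilon_1,\dots,\epsilon_m$ for the standard basis. Let
\[
F=k_0(s_v\mid v\neq0),\qquad s_0=\prod_{v\neq0}s_v,\qquad q=\langle s_v\mid v\in\F_2^m\rangle.
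\]
The form $q$ has dimension divisible by four and square determinant, so $q\in I^2(F)$. We consider the following extensions of $F$:
\begin{align*}
E_M&=F\big(\sqrt{-s_vs_w}\;\big|\;\{v,w\}\in M\big)&&\text{for each perfect matching $M$ of $\F_2^m$},\\
E_P&=F\Big(\sqrt{s_v\textstyle\prod_is_{\epsilon_i}^{v_i}}\;\Big|\;v\in\F_2^m\Big).
\end{align*}
Over each $E_M$ the form $q$ is hyperbolic. Over $E_P$ it is the $m$-fold Pfister form $\bigotimes_i\langle1,s_{\epsilon_i}\rangle$. Put
\[
A_0=E_P\times\prod_ME_M.
\]
Every factor has even degree over $F$.

\begin{proposition}\label{prop:depth}
We have $\delta(e_2(q),A_0)=m$.
\end{proposition}

\begin{proof}
The lift $q$ shows that the depth is at least $m$. To prove the reverse inequality, we may extend scalars to the field $\hat F$ of iterated Laurent series in the $s_v$, $v\neq0$, over an algebraic closure of $k_0$.

\emph{Translation into group rings.} The field $\hat F$ and its finite extensions are henselian with algebraically closed residue field. So the Witt ring of each of them is the group ring over $\F_2$ of its group of square classes, and the fundamental ideal is the augmentation ideal.

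Let $V$ be the group of square classes of $\hat F$. It is generated by the $s_v$, subject to $s_v^2=1$ and $\prod_v s_v=1$. For a subgroup $V_0\subset V$, the quotient $V/V_0$ embeds as a direct factor into the group of square classes of $\hat F(\sqrt{V_0})$. Hence an element of $\F_2[V]$ that falls into $I^j$ over $\hat F(\sqrt{V_0})$ maps into the $j$-th power of the augmentation ideal of $\F_2[V/V_0]$.

Setting $X_v=1+s_v$, we obtain
\begin{equation}\label{eq:presentation}
\W(\hat F)=\F_2[V]=\Lambda/(\sigma_1+\sigma_2+\dots+\sigma_N),\qquad q=\sigma_1.
\end{equation}
The quotient of $\F_2[V]$ that corresponds to $E_M$ is $\Lambda_M$. The quotient that corresponds to $E_P$ is the group ring $P$ of $\F_2^m$. We write its basis elements as $t^v$, so that $s_v\mapsto t^v$. The augmentation ideal $I_P$ of $P$ satisfies $I_P^{m+1}=0$, and it kills the non-zero element $\pi=\sum_vt^v$.

\emph{The symmetric functions in $P$.} We claim that
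\begin{equation}\label{eq:sigmaP}
\sigma_1\mapsto\pi,\qquad\sigma_2\mapsto\pi,\qquad\sigma_i\mapsto0\quad\text{for }i\geq3.
\end{equation}
Put $\epsilon=\epsilon_m$, and let $H$ be the span of the other basis vectors. For $v\in H$, we have
\[
\big(1+z(1+t^v)\big)\big(1+z(1+t^{v+\epsilon})\big)=1+(1+t^\epsilon)\big(zt^v+z^2(1+t^v)\big).
\]
Now $(1+t^\epsilon)^2=0$, and $H$ has even order. So the product of these expressions over all $v\in H$ is $1+(z+z^2)\pi$. This proves \eqref{eq:sigmaP}.

\emph{The form $q$ is not in $I^3$.} Define a homomorphism $V\to\F_2^2$ by sending $s_v$ to $v$ if $v$ lies in the span of $\epsilon_1$ and $\epsilon_2$, and to zero otherwise. It maps $q$ to the sum of all four group elements. This sum is non-zero, whereas the cube of the augmentation ideal of $\F_2[\F_2^2]$ is zero.

\emph{Conclusion.} Let $\psi\in\W(\hat F)$ satisfy $\psi\equiv q$ modulo $I^3$, and suppose that $\psi$ falls into $I^{m+1}$ over every $E_M$. We show that it does not do so over $E_P$.

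Choose a preimage $\tilde\psi$ of $\psi$ in $\Lambda$. The maps $\Lambda\to\Lambda_M$ are graded, so the homogeneous components of $\tilde\psi$ of degree at most $m$ vanish in every $\Lambda_M$. By Lemma~\ref{lem:matchings}, we can write
\[
\tilde\psi=\sum_ig_i\sigma_i+h,
\]
where $h$ has no terms of degree at most $m$. Let $c\in\F_2$ be the constant term of $g_1+g_2$.

By \eqref{eq:presentation}, we have $q=\sigma_1\equiv\sigma_2$ modulo $I^3(\hat F)$, and these elements lie in $I^2(\hat F)$. Hence $\psi\equiv cq$ modulo $I^3(\hat F)$. Since $\psi\equiv q\not\equiv0$, it follows that $c=1$. By \eqref{eq:sigmaP}, the image of $\psi$ in $P$ is $c\pi=\pi$. This element does not lie in $I_P^{m+1}=0$.
\end{proof}

\begin{example}\label{eg:laurent}
Proposition~\ref{prop:depth} already gives long differentials over very simple fields. As $F$ is infinite, there is a unit $\vartheta\in A_0$ whose square generates $A_0$. Let $g$ be the characteristic polynomial of $\vartheta^2$. Then $F[x]/(g)\cong A_0$ and $F[x]/(g(x^2))\cong A_0\times A_0$.

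By Corollary~\ref{cor:projective}, the projective curve $y^2=g(x^2)$ has a Brauer class $u$ with $d_{m-1}(u)\neq0$. It is defined over a rational function field in $2^m-1$ variables over $k_0$. The proof shows that the example persists over $\hat F$. For instance, $d_2$ is non-zero on a curve with a theta characteristic over $\C((s_1))\cdots((s_7))$.
\end{example}

\subsection{Generic extensions}

\begin{proof}[Proof of Theorem~\ref{thm:fields}]
\emph{Degree two.} We keep the notation of the previous subsection. Consider the $F$-variety of pairs $(a,\gamma)$, where $a\in\mathbb G_m^m$ and $\gamma$ is an isometry from $\pf{a_1,\dots,a_m}$ to $q$. It is a torsor under $\mathrm O(q)$ over $\mathbb G_m^m$. Comparing determinants gives
\[
\det\gamma=\pm(a_1\cdots a_m)^{2^{m-2}}/s_0.
\]
Let $Y$ be the part on which the sign is positive. It is a torsor under $\mathrm{SO}(q)$ over $\mathbb G_m^m$, so it is smooth, affine and geometrically connected. By construction, $q_{F(Y)}\in I^m$.

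Over each factor of $A_0$, the form $q$ is an $m$-fold Pfister form, possibly a hyperbolic one. Composing an isometry with a reflection if necessary, we obtain a morphism $\Spec A_0\to Y$. Together with a generator of the $F$-algebra $A_0$, it defines a closed immersion
\[
\Spec A_0\hookrightarrow Y\times\A^1.
\]

Let $D=\dim_FA_0$. This number is even and greater than two. Let $B$ be the variety of unordered $D$-tuples of distinct points of $Y\times\A^1$, and let $B'\to B$ be the universal \'etale cover of degree $D$. The closed immersion above is an $F$-point of $B$ with fibre $A_0$. Put
\[
K=F(B),\qquad E=F(B'),\qquad\alpha=e_2(q)_K.
\]
The Galois closure of $E/K$ is the function field of $(Y\times\A^1)^D$, and its group is the symmetric group $\Sigma_D$. As $\Sigma_{D-1}$ is a maximal subgroup of index $D>2$, the extension $E/K$ has no quadratic subextension.

The field $E$ contains $F(Y)$, so $q_E\in I^m(E)$ and $\delta(\alpha,E)\geq m$. By Lemma~\ref{lem:specialise} and Proposition~\ref{prop:depth},
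\[
\delta(\alpha,E)\leq\delta(e_2(q),A_0)=m.
\]
This proves the theorem for $n=2$ and all $m\geq3$.

\emph{Higher degrees.} Suppose that $\alpha\in H^n(K)$ has depth $m$ in $E$, and let $t$ be a variable. The extension $E(t)/K(t)$ again has even degree and no quadratic subextension. We claim that $\alpha\cup(t)$ has depth $m+1$ in $E(t)$.

Multiplying a suitable lift of $\alpha$ by $\pf{t}$ shows that this depth is at least $m+1$. Conversely, let $\psi$ be a lift of $\alpha\cup(t)$ with $\psi_{E(t)}\in I^{m+2}$. Its residue at $t=0$ is a lift of $\alpha$ that falls into $I^{m+1}(E)$, which is impossible. The theorem follows by induction on $n$.
\end{proof}

\end{document}
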